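\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\rt}{\mathsf{RT}^2_2}
\newcommand{\srt}{\mathsf{SRT}^2_2}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\sads}{\mathsf{SADS}}
\newcommand{\cac}{\mathsf{CAC}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\rfn}{\mathsf{Rfn}}
\newcommand{\bnd}{\mathsf{Bnd}}
\newcommand{\bst}{\mathsf{B}\Sigma^0_2}
\newcommand{\ist}{\mathsf{I}\Sigma^0_2}
\newcommand{\tuple}[1]{\langle #1 \rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

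\title[Reflection and Ramsey's theorem for pairs]
{The first-order part of Ramsey's theorem\\ for pairs with reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{L\'evy--Montague reflection scheme} ($\rfn$) places each set in a
coded $\omega$-model for which a prescribed formula is absolute. It is known
that $\wkl$ stays finitistically reducible when one adds either $\rfn$ or
Ramsey's theorem for pairs ($\rt$). We prove that the two cannot be added
together, and we determine the exact cost: $\wkl+\rt+\rfn$ has the same
$\Pi^1_1$ consequences as $\rca+\ist$, so its first-order part is
$\mathsf{I}\Sigma_2$. The same holds for the statement that each set lies in a
coded $\omega$-model of $\rt$. For the lower bound, we show that $\ist$ already
follows from the existence of sets bounding the stable ascending descending
sequence principle. For the upper bound, we show that every countable model of
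$\wkl+\ist$ is coded by a single set in an $\omega$-extension satisfying $\ist$.
This coding theorem is false for $\bst$.
\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics compares theorems through the axioms needed to prove them.
Theorems are stated in second-order arithmetic and compared over the base theory
$\rca$, for which we refer to Simpson~\cite{simpson}. One measure of the strength
of a theory is its \emph{first-order part}, the set of its consequences in the
language of first-order arithmetic. A theory is \emph{finitistically reducible}
if its $\Pi^0_2$ consequences are provable in primitive recursive arithmetic.

Many theorems are \emph{problems}: they assert that every instance has a
solution, both notions being arithmetical. For example, Ramsey's theorem for
pairs ($\rt$) asserts that every coloring $[\N]^2\to 2$ has an infinite
homogeneous set. We are interested in the first-order cost of gathering the
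solutions of many instances into one set.

\begin{definition}
Let $\Psf$ be a problem. A set $B$ \emph{bounds $\Psf$ over $Z$} if $B\oplus Z$
computes a solution to each $Z$-computable instance of $\Psf$. We write
$\bnd(\Psf)$ for the statement ``For every set $Z$, some set bounds $\Psf$ over~$Z$.''
\end{definition}

A stronger requirement is that the solutions form a model, or even a model
which resembles the whole universe.

\begin{definition}
A \emph{coded $\omega$-model} is a set $W$ whose columns
$W_k=\{x:\tuple{k,x}\in W\}$ form a family closed under join and Turing
reducibility. Given a formula $\varphi$, let $\varphi^W$ be the result of
restricting its set quantifiers to the columns of~$W$. The scheme $\rfn$ states,
for each second-order formula $\varphi(\vec x,\vec X)$, that every set is a column
of a coded $\omega$-model $W$ such that
\[
\varphi(\vec x,\vec X)\leftrightarrow\varphi^W(\vec x,\vec X)
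\]
for all numbers $\vec x$ and all columns $\vec X$ of $W$.
\end{definition}

If $Z$ belongs to a coded $\omega$-model $W$ of $\Psf$, then $W$ bounds $\Psf$
over $Z$. Hence $\Psf+\rfn$ implies $\bnd(\Psf)$, which in turn implies $\Psf$.

For weak K\"onig's lemma, none of these strengthenings has any first-order cost.
The theory $\wkl$ proves that each set belongs to a coded $\omega$-model of
$\wkl$ \cite[Section VIII.2]{simpson}. Pakhomov~\cite{pakhomov} recently proved
that $\wkl+\rfn$ is $\Pi^1_1$-conservative over $\rca$, and therefore
finitistically reducible.

The first-order part of $\rt$ has a longer history. Hirst~\cite{hirst} proved
that $\rt$ implies the bounding scheme $\bst$. Cholak, Jockusch and
Slaman~\cite{cjs} proved that it is $\Pi^1_1$-conservative over the induction
scheme $\ist$, and Chong, Slaman and Yang~\cite{csy} that it does not imply
$\ist$. Patey and Yokoyama~\cite{py} showed that $\wkl+\rt$ is finitistically
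reducible. Finally, Hwang~\cite{hwang} proved that $\rt$ is
$\Pi^1_1$-conservative over $\rca+\bst$.

This leaves the question whether Pakhomov's theorem extends to $\rt$, that is,
whether $\wkl+\rt+\rfn$ is still conservative over $\bst$, or at least
finitistically reducible. To our knowledge the answer was unknown even for the
one instance of reflection which provides coded $\omega$-models of $\rt$. We
answer both questions negatively and find the exact first-order part. Below,
$\sads$ is the stable ascending descending sequence principle, a weak
consequence of $\rt$.

\begin{theorem}\label{thm:main}
Let $T$ be a theory which proves $\rca+\bnd(\sads)$ and is provable in
$\wkl+\rt+\rfn$. Then $T$ has the same $\Pi^1_1$ consequences as $\rca+\ist$.
In particular, the first-order part of $T$ is $\mathsf{I}\Sigma_2$.
\end{theorem}

We prove the lower bound in Section~\ref{sec:lower}. It comes from a domination
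property of the models in which $\ist$ fails. In Section~\ref{sec:coding} we
design a notion of forcing which codes a whole model into one set while
preserving $\ist$. We iterate it in Section~\ref{sec:reflection} to obtain the
upper bound. The proof does not use Hwang's theorem.

\subsection{Notations}

\emph{Induction}.
The schemes $\bst$ and $\ist$ allow arbitrary parameters. We write $\ist(Z)$ for
induction on the $\Sigma^0_2$ formulas whose only set parameter is $Z$. Number
parameters are always allowed. We freely use the following facts, provable in
$\rca$ \cite{hp,simpson}. The classes $\Sigma^0_1$ and $\Pi^0_1$ are closed under
bounded quantification, and satisfy the least number principle and bounded
comprehension. A partial computable function is bounded on every finite set.
Functions can be defined by primitive recursion.

\emph{Computability}.
We write $\Phi^B_e$ for the $e$th partial $B$-computable function. The pairing
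function is a bijection with $k,x\le\tuple{k,x}$. Inside a theory, ``finite''
means coded by a number and ``infinite'' means unbounded.

\emph{Models}.
A model is a pair $(M,S)$, where $M$ is its first-order part and $S$ is a family
of subsets of $M$. A subset of $M$ is \emph{$M$-finite} if it is coded by an
element of $M$. An \emph{$\omega$-extension} of $(M,S)$ is a model $(M,S')$ with
$S\subseteq S'$. Given $G\subseteq M$, let $\Delta^0_1(G)$ be the family of sets
which are $\Delta^0_1$-definable from $G$ with parameters in $M$. If
$(M,\{G\})$ satisfies the basic axioms and $\ist(G)$, then
$(M,\Delta^0_1(G))\models\rca+\ist$.

\section{Degrees bounding \texorpdfstring{$\sads$}{SADS} and induction}\label{sec:lower}

The lower bound only needs a small fragment of Ramsey's theorem, which concerns
linear orders.

\begin{definition}[Stable ascending descending sequence]
A linear order $<_L$ on $\N$ has \emph{type $\omega+\omega^*$} if each element has
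finitely many predecessors or finitely many successors, and there are infinitely
many elements of both kinds. A set is \emph{ascending} if $<_L$ agrees with $<$
on it, and \emph{descending} if $<_L$ agrees with $>$ on it. $\sads$ is the
statement ``Every order of type $\omega+\omega^*$ has an infinite ascending or
descending set.''
\end{definition}

Hirschfeldt and Shore~\cite{hs} studied this principle. It follows over $\rca$
from each of $\ads$, $\cac$, $\srt$ and $\rt$. By their work and that of Chong,
Lempp and Yang~\cite{cly}, $\rca+\sads$ proves $\bst$.

In the standard model, Mileti~\cite{mileti} proved that no low${}_2$ degree bounds
$\srt$, and Patey~\cite{patey-bounding} obtained the same conclusion for $\sads$.
Since $\rt$ has an $\omega$-model made of low${}_2$ sets~\cite{cjs}, it does not
imply $\bnd(\sads)$, even with full induction. We show that in the absence of
$\ist$ there is no bounding set at all.

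\begin{theorem}[$\rca+\bst$]\label{thm:lower}
If some set bounds $\sads$ over $Z$, then $\ist(Z)$ holds.
\end{theorem}

\begin{corollary}\label{cor:lower}
Over $\rca$, each of $\bnd(\sads)$ and $\bnd(\rt)$ implies $\ist$.
\end{corollary}
\begin{proof}
The statement $\bnd(\sads)$ implies $\sads$, hence $\bst$, so
Theorem~\ref{thm:lower} applies to every $Z$. Given an order $<_L$, color a pair
$x<y$ according to whether $x<_Ly$. A homogeneous set is ascending or
descending, so a set bounding $\rt$ over $Z$ also bounds $\sads$ over~$Z$.
\end{proof}

We deduce Theorem~\ref{thm:lower} from two lemmas. Call a total function
$f:\N^2\to\N$ an \emph{approximation} if $f(x)=\lim_s f(x,s)$ exists for every
$x$. The limit function is definable, but it need not exist as a set.

\begin{lemma}[$\rca+\bst$]\label{lem:domination}
Suppose that $\ist(Z)$ fails. For every set $B$, there is a $Z$-computable
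approximation $f$ such that every total $B$-computable function $p$ satisfies
$p(x)\le f(x)$ for all sufficiently large $x$.
\end{lemma}

\begin{lemma}[$\rca$]\label{lem:order}
For every $Z$-computable approximation $f$, there is a $Z$-computable order of
type $\omega+\omega^*$ with the following property. If $Y$ is an infinite ascending
or descending set, then $Y\cap[a,f(a)]=\emptyset$ for infinitely many $a$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $B$ bounds $\sads$ over $Z$ and that $\ist(Z)$ fails. Apply
Lemma~\ref{lem:domination} to $B\oplus Z$, and then Lemma~\ref{lem:order} to the
resulting approximation $f$. The order so obtained has a $B\oplus Z$-computable
solution $Y$. The function $p(x)=\min\{y\in Y:y\ge x\}$ is total and
$B\oplus Z$-computable, and $p(a)>f(a)$ for infinitely many $a$. This contradicts
the choice of $f$.
\end{proof}

In the standard model, Martin's theorem~\cite{martin} gives the conclusion of
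Lemma~\ref{lem:domination}, with $Z=\emptyset$, for the low${}_2$ sets
$B\le_T\emptyset'$. This is how one shows that these sets do not bound the atomic
model theorem \cite{hss,patey-bounding}. Here the conclusion holds for every $B$.
Failure of induction is known to restrict jumps in other ways, see Mytilinaios
and Slaman~\cite{ms} and Chong and Yang~\cite{cy}. We need the coding lemma of
Chong and Mourad, whose short proof we recall.

\begin{lemma}[Chong and Mourad~\cite{cm}; $\rca+\bst$]\label{lem:cm}
Given two disjoint bounded $\Sigma^0_2$-definable sets $A^0$ and $A^1$, there is a
finite set which contains $A^1$ and is disjoint from $A^0$.
\end{lemma}
\begin{proof}
Let $A^i=\{x<b:\exists u\,\psi_i(x,u)\}$, where $\psi_i$ is $\Pi^0_1$. If the lemma
fails, then for each finite $c\subseteq[0,b)$ there are $x<b$ and $u$ such that
either $x\in c$ and $\psi_0(x,u)$, or $x\notin c$ and $\psi_1(x,u)$. By $\bst$,
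there is a $t$ such that one can always take $u<t$. But the finite set
$c=\{x<b:(\exists u<t)\,\psi_1(x,u)\}$ has no such witness below $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:domination}]
Fix a $\Pi^0_1(Z)$ formula $\psi$ and a number $b$ such that the property
$\exists u\,\psi(j,u)$ holds for $j=0$, passes from $j$ to $j+1$, and fails for
$j=b$. Let $\gamma(i,t)$ be the $\Pi^0_1(Z)$ formula
$(\forall j\le i)(\exists u\le t)\,\psi(j,u)$, and let
\[
I=\{i:\exists t\,\gamma(i,t)\}.
\]
Then $I$ contains $0$, is closed under successor, and is included in $[0,b)$. For
$i\in I$, let $g(i)$ be the least $t$ such that $\gamma(i,t)$ holds. The graph of
$g$ is $\Sigma^0_2(Z)$. The range of $g$ is unbounded: if $t$ were a bound, then
$I$ would be defined by $\gamma(\cdot,t)$, contradicting $\Pi^0_1$ induction.

Let $H(x,t)$ be the $\Pi^0_1(B)$ formula stating that for all $e,y\le x$, if
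$\Phi^B_e(y)$ halts then its value is at most $t$. For every $x$ there is a $t$
such that $H(x,t)$ holds. Moreover $H(x,t)$ remains true when $x$ decreases or
$t$ increases. The two sets
\begin{align*}
A^1&=\{\tuple{i,j}: i,j\in I\text{ and }H(g(i),g(j))\},\\
A^0&=\{\tuple{i,j}: i,j\in I\text{ and }\neg H(g(i),g(j))\}
\end{align*}
are disjoint, bounded and $\Sigma^0_2(B\oplus Z)$. Let $c$ be a finite set
separating them as in Lemma~\ref{lem:cm}, and consider the relation
\[
K(x,t)\ \equiv\ (\exists i,j\in I)\,
[\,g(i)\ge x\ \wedge\ \tuple{i,j}\in c\ \wedge\ g(j)=t\,].
\]
It is $\Sigma^0_2(Z)$, since $B$ now enters only through the number parameter $c$.
As $c$ avoids $A^0$, $K(x,t)$ implies $H(x,t)$. As $g$ is unbounded and $c$
contains $A^1$, for every $x$ there is a $t$ such that $K(x,t)$ holds.

Write $K(x,t)$ as $\exists u\,\forall v\,\theta(x,t,u,v)$, with $\theta$ bounded.
Let $f(x,s)$ be the first coordinate of the least pair $\tuple{t,u}$ such that
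$(\forall v<s)\,\theta(x,t,u,v)$. The function $f$ is total and $Z$-computable.
For each $x$ there is a least pair satisfying $\forall v\,\theta(x,t,u,v)$, and
by $\Sigma^0_1$ bounding all smaller pairs are refuted by some stage. So $f(x)$
exists and $K(x,f(x))$ holds, hence so does $H(x,f(x))$. If $p=\Phi^B_e$ is
total, then $p(x)\le f(x)$ for all $x\ge e$.
\end{proof}

The order of Lemma~\ref{lem:order} is built by merging consecutive intervals.
This is a simplified form of a construction of Patey~\cite{patey-bounding}. We
verify it using only $\Sigma^0_1$ induction.

\begin{proof}[Proof of Lemma~\ref{lem:order}]
We define finite sets $D_s\subseteq[0,s]$ by recursion, starting with $D_0=\{0\}$.
An element $a\in D_s$ is \emph{crowded} at stage $s$ if
$D_s\cap(a,f(a,s)]\neq\emptyset$. If no element is crowded, let
$D_{s+1}=D_s\cup\{s+1\}$. Otherwise let $a$ be the least crowded element and set
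\[
D_{s+1}=(D_s\cap[0,a])\cup\{s+1\}.
\]
Let $\beta(x,s)=|D_s\cap[0,x]|$. For $x<y$, declare $x<_Ly$ if $\beta(x,y)$ is
even, and $y<_Lx$ otherwise. This relation is $Z$-computable.

\begin{claim}
The relation $<_L$ is a linear order.
\end{claim}
\begin{proof}
Suppose that $x<y<z$ form a cycle. Then $\beta(x,y)$ and $\beta(y,z)$ have the same
parity, and $\beta(x,z)$ has the other one. Since $\beta(x,y)\ne\beta(x,z)$, some
element of $[0,x]$ is removed at a stage $s+1$ with $y\le s<z$. All larger elements
of $D_s$ are removed with it, and the elements added from then on exceed $y$. So
$D_z\cap(x,y]=\emptyset$ and $\beta(x,z)=\beta(y,z)$, a contradiction.
\end{proof}

Let $D$ be the $\Pi^0_1$-definable set of numbers which are never removed. It
contains $0$. For $s\ge x$, the set $D_s\cap[0,x]$ can only lose elements. By the
$\Sigma^0_1$ least number principle, its size reaches a minimum $\beta(x)$, and from
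then on it is equal to $D\cap[0,x]$.

\begin{claim}
The set $D$ is unbounded, and $D\cap(a,f(a)]=\emptyset$ for every $a\in D$.
\end{claim}
\begin{proof}
Suppose that $D$ is bounded, and let $a$ be its largest element. Fix
$s_0>\max(a,f(a))$ such that $f(a,s)=f(a)$ for all $s\ge s_0$. The least element of
$D_{s_0}$ above $a$ is removed at some stage $s+1>s_0$. Since $a$ is not removed,
$a$ is the least crowded element at stage $s$. Hence $s+1$ is the least element of
$D_{s+1}$ above $a$. As $s+1>f(a)$, the element $a$ is never crowded again. So
$s+1$ could only be removed together with $a$. Therefore $s+1\in D$, a
contradiction.

If $a,a'\in D$ and $a<a'\le f(a)$, then $a$ is crowded at every large stage. This
would remove $a'$.
\end{proof}

If $\beta(x)$ is even, then $x<_Ly$ for all large $y$, so $x$ has finitely many
predecessors. If $\beta(x)$ is odd, then $x$ has finitely many successors. The
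value of $\beta$ increases by one from each element of $D$ to the next, so both
parities occur at infinitely many $a\in D$. Thus $<_L$ has type $\omega+\omega^*$.

The value of $\beta$ is even throughout an infinite ascending set, and odd
throughout an infinite descending set. By the last claim, $\beta$ is constant on
$[a,f(a)]$ for each $a\in D$. A solution therefore misses infinitely many of these
intervals.
\end{proof}

\section{Degrees coding a model of \texorpdfstring{$\ist$}{Sigma2 induction}}\label{sec:coding}

To obtain reflection, we must turn the second-order part of a model into a coded
$\omega$-model. An upper bound for its sets is not enough, because the columns of
the code have to be exactly the sets of the model.

\begin{theorem}\label{thm:coding}
Let $(M,S)$ be a countable model of $\wkl+\ist$. There is a set $W\subseteq M$ such
that $S=\{W_k:k\in M\}$ and $(M,\Delta^0_1(W))\models\rca+\ist$.
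\end{theorem}

By the previous section, the theorem becomes false if $\ist$ is replaced by $\bst$,
even if we only ask for an upper bound.

\begin{corollary}\label{cor:no-top}
There is a countable model $(M,S)$ of $\wkl+\bst$ such that no $\omega$-extension
satisfying $\rca+\bst$ has a set computing every member of $S$.
\end{corollary}
\begin{proof}
The theory $\wkl+\rt$ proves $\bst$ but not $\ist$~\cite{hirst,py}. Take a countable
model $(M,S)$ of it and a set $Z\in S$ for which $\ist(Z)$ fails. In an
$\omega$-extension, a set computing every member of $S$ bounds $\sads$ over $Z$.
Now apply Theorem~\ref{thm:lower}.
\end{proof}

For the rest of the section, fix $(M,S)$ as in Theorem~\ref{thm:coding}. A
condition will fix boundedly many columns completely. On each further column it
will impose a finite constraint, which may depend on the previous columns.

\subsection{The notion of forcing}

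A \emph{matrix} is a set $G\subseteq M$, seen as a subset of $M\times M$, whose
\emph{corners} $G\cap[0,a)^2$ are all $M$-finite. It need not belong to $S$. A
\emph{clopen set} is given by a number $a$ and an $M$-finite list of subsets of
$[0,a)^2$. Its members are the matrices whose corner of size $a$ is in the list.

For $k\in M$, let $\pi_kC$ be the clopen set of all matrices which agree with some
member of $C$ on the first $k$ columns. We say that $C$ is \emph{$k$-supported} if
$\pi_kC=C$. This is the case for all large $k$. Inclusion, the Boolean operations
and the maps $\pi_k$ are primitive recursive on codes. The map $\pi_k$ commutes
with unions, and
\[
\pi_k\pi_mC=\pi_kC\ \text{ if }k\le m,\qquad
\pi_k(C\cap D)=\pi_kC\cap D\ \text{ if $D$ is $k$-supported}.
\]

\begin{definition}
A \emph{system} is a sequence $P=(P_k:k\in M)$ of non-empty clopen sets which
belongs to $S$ and satisfies $P_k=\pi_kP_{k+1}$ for all $k$. Given a clopen set
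$C$, define the sequence $P\wedge C$ by
\[
(P\wedge C)_k=\pi_k(P_m\cap C),
\]
where $m\ge k$ is any number such that $C$ is $m$-supported.
\end{definition}

In a system, $P_k=\pi_kP_m\supseteq P_m$ for all $m\ge k$. By the rules above,
$(P\wedge C)_k$ does not depend on the choice of $m$. If one term of $P\wedge C$ is
non-empty, then $P\wedge C$ is a system, and
$(P\wedge C)\wedge D=P\wedge(C\cap D)$.

\begin{definition}
A \emph{condition} is a triple $p=(n,X,P)$, where $P$ is a system and $X\in S$ is a
member of $P_n$ whose columns of index at least $n$ are empty. A condition
$(m,Y,Q)$ \emph{extends} $p$ if $m\ge n$, the matrices $X$ and $Y$ agree on the
first $n$ columns, and $Q_k\subseteq P_k$ for all $k$. A matrix $G$
\emph{satisfies} $p$ if it agrees with $X$ on the first $n$ columns and belongs to
every $P_k$. A clopen set $C$ is \emph{compatible} with $p$ if
$X\in(P\wedge C)_n$.
\end{definition}

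Compatibility with $p$ is decidable from $X\oplus P$. A clopen set is compatible
with $p$ whenever it is compatible with an extension of $p$, or contains a matrix
satisfying $p$. A matrix satisfying an extension of $p$ also satisfies $p$.

The following two lemmas provide the dense sets that we need.

\begin{lemma}\label{lem:stem}
For every condition $p=(n,X,P)$, every $m>n$ and every $A\in S$, there is an
extension $(m,Y,P)$ of $p$ such that the column $Y_n$ differs from $A$ by an
$M$-finite set.
\end{lemma}
\begin{proof}
Describe $P_m$ by a list of corners of size $a\ge m$. Since $X\in P_n=\pi_nP_m$,
one corner in the list agrees with $X$ on the first $n$ columns. Let $Y$ copy $X$
on the first $n$ columns, copy this corner on $[n,m)\times[0,a)$, copy $A$ on
column $n$ from position $a$ on, and be empty elsewhere. Then $Y\in S$, and
$Y\in P_m$ because $P_m$ is $m$-supported.
\end{proof}

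\begin{lemma}\label{lem:decide}
Let $p$ be a condition and $b\in M$. Let $\varphi(G,x)$ be a $\Sigma^0_2$ formula
with parameters from $M$ and no set parameter other than $G$. There are an
extension $r$ of $p$ and an $M$-finite set $F$ such that
\[
\{x<b:\varphi(G,x)\}=F
\]
for every matrix $G$ satisfying $r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Start with the condition $(0,\emptyset,P)$ in which each $P_k$ is the whole space.
Since the model is countable, we can build an $\omega$-sequence of conditions
$(n_i,X^i,P^i)$, each extending the previous one, by applying Lemma~\ref{lem:stem}
for every $A\in S$ and Lemma~\ref{lem:decide} for every $\varphi$ and $b$. By
Lemma~\ref{lem:stem}, we can also make the $n_i$ cofinal in $M$.

Let $G=\bigcup_iX^i$. Each corner of $G$ is a corner of some $X^i$, so $G$ is a
matrix. It satisfies every condition in the sequence. Indeed, given $i$ and $k$,
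take $j\ge i$ with $n_j\ge k$. Then $X^j\in P^j_{n_j}\subseteq P^i_k$, the set
$P^i_k$ is $k$-supported, and $G$ agrees with $X^j$ on the first $k$ columns.

Thus the bounded initial segments of every $\Sigma^0_2(G)$-definable set are
$M$-finite, and $\ist(G)$ holds. Each column of $G$ belongs to $S$, and each member
of $S$ is an $M$-finite variant of a column of $G$. Let $W_{\tuple{k,u}}$ be the
symmetric difference of $G_k$ and the $M$-finite set coded by $u$. The columns of
$W$ are exactly the members of $S$, and $\Delta^0_1(W)=\Delta^0_1(G)$.
\end{proof}

\subsection{Deciding a block of \texorpdfstring{$\Sigma^0_2$}{Sigma2} formulas}

It remains to prove Lemma~\ref{lem:decide}. We first force as many instances of
$\varphi$ as possible, using compactness to keep the forcing question $\Sigma^0_2$.
This is in the manner of the second jump control of Cholak, Jockusch and
Slaman~\cite{cjs}. We then refute the other instances by a fusion argument, as in
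Sacks forcing, in which each step leaves more columns undisturbed.

\begin{proof}[Proof of Lemma~\ref{lem:decide}]
Let $p=(n,X,P)$. Write $\varphi(G,x)$ as $\exists y\,\forall z\,\theta(G,x,y,z)$,
with $\theta$ bounded. Let $U(x,y,t)$ be the clopen set of matrices $G$ such that
$(\exists z\le t)\,\neg\theta(G,x,y,z)$. These sets are primitive recursive in
$x,y,t$ and increase with $t$. For every matrix $G$,
\[
\varphi(G,x)\ \leftrightarrow\ \exists y\,\forall t\ G\notin U(x,y,t).
\]
A condition \emph{secures} $(x,y)$ if no set $U(x,y,t)$ is compatible with it. In
this case its extensions also secure $(x,y)$, and $\varphi(G,x)$ holds for every
matrix $G$ satisfying it.

Let $\Theta(j)$ be the following statement about $(M,S)$. There are a finite set
$F\subseteq[0,b)$ of size $j$, a finite sequence $(y_x:x\in F)$, a number $m\ge n$,
a clopen set $C$ and a set $Y$, such that $(m,Y,P\wedge C)$ is a condition which
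extends $p$ and secures $(x,y_x)$ for every $x\in F$.

Once the finite data are fixed, the requirement on $Y$ is $\Pi^0_1$. It says that
$Y$ agrees with $X$ on the first $n$ columns, that its columns of index at least
$m$ are empty, that $Y\in(P\wedge C)_m$, and that
\[
(\forall x\in F)\,\forall t\quad
Y\notin\bigl(P\wedge(C\cap U(x,y_x,t))\bigr)_m .
\]
In $\wkl$, the class $\Pi^0_1$ is closed under existential set quantification
\cite[Lemma VIII.2.4]{simpson}. So $\Theta$ is equivalent to a $\Sigma^0_2$ formula
with parameters $X$ and $P$. Since $\Theta(0)$ holds and $\Theta(b+1)$ fails,
$\ist$ gives a $j$ such that $\Theta(j)$ holds and $\Theta(j+1)$ fails. Let $F$ and
$q=(m,Y,Q)$, where $Q=P\wedge C$, witness $\Theta(j)$. As
$Q\wedge D=P\wedge(C\cap D)$, the failure of $\Theta(j+1)$ yields the following.
\begin{itemize}
\item[($*$)] If $x\in[0,b)\smallsetminus F$ and $y\in M$, then no extension of $q$
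of the form $(m',Y',Q\wedge D)$ secures $(x,y)$.
\end{itemize}
If $F=[0,b)$, take $r=q$. Otherwise, fix in $S$ an enumeration
$((x_e,y_e):e\in M)$ of $([0,b)\smallsetminus F)\times M$, and write $U_e(t)$ for
$U(x_e,y_e,t)$.

\begin{claim}
Given $e$ and a clopen set $D$ compatible with $q$, one can compute from
$Y\oplus Q$ a clopen set $D^*\subseteq D$ such that
\begin{itemize}
\item[(a)] $(Q\wedge D^*)_k=(Q\wedge D)_k$ for all $k\le m+e$;
\item[(b)] every matrix in $D^*$ which satisfies $q$ belongs to some $U_e(t)$.
\end{itemize}
\end{claim}
\begin{proof}
Let $\ell=m+e$, and consider the $\ell$-supported clopen sets
\[
V(t)=\bigl(Q\wedge(D\cap U_e(t))\bigr)_\ell,\qquad
E(t)=(Q\wedge D)_\ell\smallsetminus V(t).
\]
The sets $E(t)$ decrease with $t$. Suppose that $Y\in\pi_mE(t)$ for every $t$. By
weak K\"onig's lemma, some $Y'\in S$ belongs to every $E(t)$ and agrees with $Y$ on
the first $m$ columns. We may empty its columns of index at least $\ell$. Then
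$(\ell,Y',Q\wedge D)$ is an extension of $q$. It secures $(x_e,y_e)$, because $Y'$
belongs to no $V(t)$. This contradicts ($*$).

We can therefore search for the least $t$ such that $Y\notin\pi_mE(t)$, and set
\[
D^*=(D\cap U_e(t))\cup(D\smallsetminus V(t)).
\]
Since $V(t)$ is $\ell$-supported and included in $(Q\wedge D)_\ell$,
\[
(Q\wedge D^*)_\ell=V(t)\cup E(t)=(Q\wedge D)_\ell .
\]
Applying $\pi_k$ gives (a). For (b), let $G\in D^*$ satisfy $q$. Then
$G\in(Q\wedge D)_\ell$. As $G$ agrees with $Y$ on the first $m$ columns,
$G\notin E(t)$, so $G\in V(t)$. By the definition of $D^*$, $G\in U_e(t)$.
\end{proof}

By (a), the set $D^*$ is again compatible with $q$. We can thus define in $(M,S)$,
by primitive recursion, a decreasing sequence $(D_e:e\in M)$ of clopen sets
compatible with $q$. Here $D_0$ is the whole space, and $D_{e+1}$ is obtained by
applying the claim to $e$ and $D_e$. Let
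\[
R_k=(Q\wedge D_k)_k .
\]
By (a) and $\Sigma^0_1$ induction, $(Q\wedge D_e)_k=R_k$ for all $e\ge k$, and
$R_m=Q_m$. Hence $\pi_kR_{k+1}=(Q\wedge D_{k+1})_k=R_k$, so $R$ is a system and
$r=(m,Y,R)$ is a condition extending $q$.

Let $G$ satisfy $r$. Then $G$ satisfies $q$, so $\varphi(G,x)$ holds for all
$x\in F$. Given $e$, choose $k>e$ such that $D_{e+1}$ is $k$-supported. We have
\[
G\in R_k\subseteq(Q\wedge D_{e+1})_k=Q_k\cap D_{e+1}.
\]
By (b), $G$ belongs to some $U_e(t)$. As this holds for every $e$, the formula
$\varphi(G,x)$ fails for all $x\in[0,b)\smallsetminus F$.
\end{proof}

\section{Reflection and Ramsey's theorem for pairs}\label{sec:reflection}

We now alternate the coding theorem with the following known extension theorem.

\begin{theorem}[Cholak, Jockusch and Slaman {\cite[Section 10]{cjs}}, H\'ajek~\cite{hajek}]\label{thm:cjs}
Every countable model of $\rca+\ist$ has a countable $\omega$-extension satisfying
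$\wkl+\rt+\ist$.
\end{theorem}

The outcome is a description of the countable models to which Ramsey's theorem and
reflection can be added together. The idea of securing reflection by a transfinite
tower of $\omega$-extensions is due to Pakhomov~\cite{pakhomov}.

\begin{theorem}\label{thm:models}
For a countable model $(M,S)$ of $\rca$, the following are equivalent.
\begin{itemize}
\item[(i)] $(M,S)$ satisfies $\ist$.
\item[(ii)] $(M,S)$ has an $\omega$-extension satisfying $\wkl+\rt+\rfn$.
\item[(iii)] $(M,S)$ has an $\omega$-extension satisfying $\rca+\bnd(\sads)$.
\end{itemize}
\end{theorem}
\begin{proof}
Reflecting the sentence $\sads$ shows that (ii) implies (iii). By
Corollary~\ref{cor:lower}, an extension as in (iii) satisfies $\ist$. This scheme
is $\Pi^1_1$, so it holds in $(M,S)$, and (iii) implies (i).

Assume (i), and let $T_0$ be the theory $\wkl+\rt+\ist$. We build an increasing
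chain $(S_\alpha:\alpha<\omega_1)$ of countable families such that
$(M,S_\alpha)\models T_0$. Obtain $S_0\supseteq S$ from Theorem~\ref{thm:cjs}. Given
$S_\alpha$, Theorem~\ref{thm:coding} provides a set $W^\alpha$ whose columns are the
members of $S_\alpha$. The family $\Delta^0_1(W^\alpha)$ includes $S_\alpha$ and
satisfies $\rca+\ist$. Extend it to $S_{\alpha+1}$ by Theorem~\ref{thm:cjs}. At
limit stages take the union, which satisfies $T_0$ since the axioms of $T_0$ are
$\Pi^1_2$. For the same reason, $(M,S^*)\models T_0$, where
$S^*=\bigcup_{\alpha<\omega_1}S_\alpha$.

\begin{claim}
There are arbitrarily large $\alpha<\omega_1$ such that $(M,S_\alpha)$ is an
elementary substructure of $(M,S^*)$.
\end{claim}
\begin{proof}
Fix $\alpha_0<\omega_1$. Given $\alpha_i$, there are countably many formulas
$\exists X\,\psi(X)$ with parameters in $M\cup S_{\alpha_i}$. So there is a
countable $\alpha_{i+1}>\alpha_i$ such that each of them which is true in $(M,S^*)$
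has a witness in $S_{\alpha_{i+1}}$. The ordinal $\alpha=\sup_i\alpha_i$ is as
required, by the Tarski--Vaught test.
\end{proof}

Given $Z\in S^*$, choose $\alpha$ as in the claim with $Z\in S_\alpha$. Then
$W^\alpha\in S^*$ is a coded $\omega$-model having $Z$ as a column. For parameters in
$M\cup S_\alpha$, a formula $\varphi^{W^\alpha}$ holds exactly when $\varphi$ holds in
$(M,S_\alpha)$, that is, exactly when $\varphi$ holds in $(M,S^*)$. Therefore
$(M,S^*)\models\rfn$, which proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:lower}, $T$ proves $\rca+\ist$. Conversely, let $\theta$ be an
arithmetical formula such that $\rca+\ist$ does not prove $\forall X\,\theta(X)$.
There is a countable model of $\rca+\ist$ containing a set $X$ for which $\theta(X)$
fails. By Theorem~\ref{thm:models}, it has an $\omega$-extension satisfying $T$, and
$\theta(X)$ still fails there. Finally, the first-order part of $\rca+\ist$ is
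$\mathsf{I}\Sigma_2$, since every model $M$ of $\mathsf{I}\Sigma_2$ expands to the
model $(M,\Delta^0_1(\emptyset))$ of $\rca+\ist$.
\end{proof}

\begin{corollary}\label{cor:list}
Each of the following theories has first-order part $\mathsf{I}\Sigma_2$.
\begin{itemize}
\item[(i)] $\wkl+\Psf+\rfn$, where $\Psf$ is any of $\sads$, $\ads$, $\cac$, $\srt$
and $\rt$.
\item[(ii)] $\rca$ together with ``Every set belongs to a coded $\omega$-model
of $\rt$.''
\item[(iii)] $\rca+\bnd(\rt)$.
\end{itemize}
None of them is finitistically reducible, and none proves arithmetical
comprehension.
\end{corollary}
\begin{proof}
Each theory satisfies the hypothesis of Theorem~\ref{thm:main}. The theory
$\mathsf{I}\Sigma_2$ proves that the Ackermann function is total, and is strictly
weaker than Peano arithmetic~\cite{hp}.
\end{proof}

\begin{remark}
The proof that (i) implies (ii) in Theorem~\ref{thm:models} uses nothing about $\rt$
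beyond Theorem~\ref{thm:cjs}. It applies to every $\Pi^1_2$ sentence which can be
added to countable models of $\rca+\ist$ by an $\omega$-extension preserving $\ist$.
\end{remark}

We conclude with two problems that these methods leave open. The lower bound rests
entirely on $\sads$, and so says nothing about the Erd\H{o}s--Moser theorem ($\emo$).

\begin{question}
Does $\wkl+\emo+\rfn$ prove $\ist$?
\end{question}

Slaman and Yokoyama~\cite{sy} proved that Ramsey's theorem for pairs and arbitrarily
many colors ($\mathsf{RT}^2_{<\infty}$) has first-order part $\mathsf{B}\Sigma_3$.

\begin{question}
What is the first-order part of $\wkl+\mathsf{RT}^2_{<\infty}+\rfn$?
\end{question}

\begin{thebibliography}{99}

\bibitem{cjs}
P.~A. Cholak, C.~G. Jockusch and T.~A. Slaman,
\emph{On the strength of Ramsey's theorem for pairs},
J. Symbolic Logic 66 (2001), 1--55.

\bibitem{cly}
C.~T. Chong, S.~Lempp and Y.~Yang,
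\emph{On the role of the collection principle for $\Sigma^0_2$-formulas in
second-order reverse mathematics},
Proc. Amer. Math. Soc. 138 (2010), 1093--1100.

\bibitem{cm}
C.~T. Chong and K.~J. Mourad,
\emph{The degree of a $\Sigma_n$ cut},
Ann. Pure Appl. Logic 48 (1990), 227--235.

\bibitem{csy}
C.~T. Chong, T.~A. Slaman and Y.~Yang,
\emph{The inductive strength of Ramsey's theorem for pairs},
Adv. Math. 308 (2017), 121--141.

\bibitem{cy}
C.~T. Chong and Y.~Yang,
\emph{$\Sigma_2$ induction and infinite injury priority argument, Part I:
maximal sets and the jump operator},
J. Symbolic Logic 63 (1998), 797--814.

\bibitem{hajek}
P.~H\'ajek,
\emph{Interpretability and fragments of arithmetic},
in: Arithmetic, Proof Theory, and Computational Complexity,
Oxford University Press, 1993, 185--196.

\bibitem{hp}
P.~H\'ajek and P.~Pudl\'ak,
\emph{Metamathematics of First-Order Arithmetic},
Springer, 1993.

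\bibitem{hs}
D.~R. Hirschfeldt and R.~A. Shore,
\emph{Combinatorial principles weaker than Ramsey's theorem for pairs},
J. Symbolic Logic 72 (2007), 171--206.

\bibitem{hss}
D.~R. Hirschfeldt, R.~A. Shore and T.~A. Slaman,
\emph{The atomic model theorem and type omitting},
Trans. Amer. Math. Soc. 361 (2009), 5805--5837.

\bibitem{hirst}
J.~L. Hirst,
\emph{Combinatorics in Subsystems of Second Order Arithmetic},
PhD thesis, Pennsylvania State University, 1987.

\bibitem{hwang}
Hwang, proof of the $\Pi^1_1$-conservativity of $\rt$ over $\rca+\bst$ (2026),
as reported in L.~Patey, \emph{The first-order part of the Ordered Variable Word
theorem}, arXiv:2610.27643.

\bibitem{martin}
D.~A. Martin,
\emph{Classes of recursively enumerable sets and degrees of unsolvability},
Z. Math. Logik Grundlagen Math. 12 (1966), 295--310.

\bibitem{mileti}
J.~R. Mileti,
\emph{Partition Theorems and Computability Theory},
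PhD thesis, University of Illinois at Urbana-Champaign, 2004.

\bibitem{ms}
M.~E. Mytilinaios and T.~A. Slaman,
\emph{$\Sigma_2$-collection and the infinite injury priority method},
J. Symbolic Logic 53 (1988), 212--221.

\bibitem{pakhomov}
F.~Pakhomov,
\emph{L\'evy-Montague reflection is $\Pi^1_1$-conservative over $\wkl$},
arXiv:2608.07050, 2026.

\bibitem{patey-bounding}
L.~Patey,
\emph{Degrees bounding principles and universal instances in reverse mathematics},
Ann. Pure Appl. Logic 166 (2015), 1165--1185.

\bibitem{py}
L.~Patey and K.~Yokoyama,
\emph{The proof-theoretic strength of Ramsey's theorem for pairs and two colors},
Adv. Math. 330 (2018), 1034--1070.

\bibitem{simpson}
S.~G. Simpson,
\emph{Subsystems of Second Order Arithmetic}, second edition,
Cambridge University Press, 2009.

\bibitem{sy}
T.~A. Slaman and K.~Yokoyama,
\emph{The strength of Ramsey's theorem for pairs and arbitrarily many colors},
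J. Symbolic Logic 83 (2018), 1610--1617.

\end{thebibliography}

\end{document}
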